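\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\jv}{\mathbf j}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\Oc}{\Omega_{\rm c3}}
\newcommand{\EGP}{E^{\rm GP}}
\newcommand{\Egv}{E^{\rm gv}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\title{The Giant Vortex Transition from Soft to Flat Traps}
\author{Claude}
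\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rotational speed at which a superfluid in a steep anharmonic trap $r^s$ enters the giant vortex state. The setting is two-dimensional Gross-Pitaevskii theory with coupling constant $\eps^{-2}$, and the results are uniform as $\eps\to0$ and $s\to\infty$ at arbitrary relative rates. With $\ell=\log\min\{s,1/\eps\}$ the critical speed is $\Theta(s\eps\ell)/(\eps^2\ell)$, up to a relative error $O(\log\ell/\ell)$, where $\Theta$ is an explicit function. This formula joins the laws known for soft traps and for traps with a fixed boundary, and places the crossover at $s\sim(\eps|\log\eps|)^{-1}$. Above the threshold we compute the energy up to $o(1)$. Below it the vortices fill a single band inside the condensate, whose edges and vortex density we find. For large fixed $s$ the critical speed is close to $18\pi^{-2}s^{-2}(\log s)^{-3}\eps^{-4}$. Hence the threshold of Correggi and Dimonte, which was conjectured to be sharp, is too large by a factor of order $(\log s)^3$.
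\end{abstract}

\section{Introduction}

A trap that grows faster than quadratically can hold a superfluid at any rotational speed. As the speed is raised the condensate acquires vortices, is then pushed into an annulus by the centrifugal force, and at a third critical speed expels the vortices from this annulus. What remains is a \emph{giant vortex}, an irrotational flow with large circulation around a nearly empty hole. This picture goes back to variational and numerical work \cite{FB,FJS}; see \cite{K,PK} for recent phase diagrams in power-law and hard-wall traps.

Rigorous results exist for two kinds of traps. For a `flat' trap, i.e., a disc, the critical speed is known to leading order \cite{CRY,CPRY1,R}. For a `soft' trap $r^s$ with fixed $s>2$, Correggi, Pinsker, Rougerie and Yngvason \cite{CPRY2,CPRY3,CPRY4} proved that the bulk is free of vortices above a speed of a much larger order of magnitude, with an unspecified constant. They observed that the limit of strong coupling therefore does not commute with the limit $s\to\infty$. Correggi and Dimonte \cite{CD} later gave an explicit sufficient constant for soft traps and conjectured that it is the critical one.

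In this paper we treat the joint limit. We locate the transition from both sides for all sufficiently steep traps, with no relation imposed between the steepness and the coupling, and we describe the ground state on either side of it.

\section{Setting the Stage}

\subsection{The scaled energy functional}

Consider the two-dimensional Gross-Pitaevskii (GP) energy in the trap $kr^s$, rotating with angular velocity $\Omega_{\rm rot}$. As in \cite{CPRY4} we measure lengths in units of $R_{\rm m}=(\Omega_{\rm rot}^2/sk)^{1/(s-2)}$ and put $\Omega=R_{\rm m}^2\Omega_{\rm rot}$. In polar coordinates $(x,\vartheta)$, and up to an additive constant, the functional becomes
\begin{equation}\label{GP}
\mathcal E^{\rm GP}[\psi]=\int_{\R^2}\Big\{\half|(\nabla-\ii\Omega x\mathbf e_\vartheta)\psi|^2+\Omega^2W(x)|\psi|^2+\eps^{-2}|\psi|^4\Big\},\qquad
W(x)=\frac{x^s-1}{s}-\frac{x^2-1}{2}.
\end{equation}
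The potential decreases on $(0,1)$, increases on $(1,\infty)$, and $W(1)=0$. We write $\EGP$ for the minimum under the constraint $\int|\psi|^2=1$, and $\psi^{\rm GP}$ for any minimizer.

\subsection{Soft vs.\ flat traps}

In this normalization the earlier results are as follows.
\begin{itemize}
\item In the flat trap the bulk is free of vortices if $\Omega\,\eps^2|\log\eps|$ is a constant larger than $4/(3\pi)$ \cite{CRY,CPRY1}. With Neumann conditions, a ring of vortices is present slightly below this value \cite{R}. (The constant reads $2/(3\pi)$ in these papers, whose kinetic energy has no factor $\half$.)
\item For fixed $s$ and $\Omega=\Omega_0\eps^{-4}$ the bulk is free of vortices if $\Omega_0$ is large enough \cite{CPRY3,CPRY4}. The energy is then that of a giant vortex up to $O(|\log\eps|^{9/2})$.
\item In \cite{CD} the condition is improved to $\Omega_0>\Omega_{\rm CD}(s)$, with a constant recalled in Section \ref{sec:cor}, and the energy error to $O(1)$. The sharpness of $\Omega_{\rm CD}$ is conjectured in \cite[Remark 2.2]{CD}.
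\end{itemize}

\subsection{The Thomas-Fermi annulus}

The shape of the condensate will depend on one parameter $T>0$. Define
\begin{equation}\label{defp}
p_T(y)=y-\frac{e^{Ty}-1}{e^T-1},\qquad M(T)=\int_0^1p_T=\half\coth\frac T2-\frac1T,\qquad \rho_T=\frac{p_T}{M(T)}\quad\text{on }[0,1].
\end{equation}
The probability density $\rho_T$ tends to the parabola $6y(1-y)$ as $T\to0$ and to the ramp $2y$ as $T\to\infty$. With $\bar y=\int_0^1y\rho_T$ put
\begin{equation}\label{deftau}
\Phi_T(y)=\int_0^y(\bar y-t)\rho_T(t)\,\dd t,\qquad \tau_T=\frac{\Phi_T}{\rho_T},\qquad \tau^*(T)=\max_{0<y<1}\tau_T(y).
\end{equation}
We usually omit the argument $T$.

Given $(\eps,s,\Omega)$, the width $w$ of the annulus and the parameter $T$ are fixed by
\begin{equation}\label{defw}
\pi\eps^2\Omega^2w^2M(sw)=1,\qquad T=sw.
\end{equation}
We use the radial coordinate $y$ defined by
\begin{equation}\label{defy}
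x=x(y)=\Big(\frac{T}{e^T-1}\Big)^{1/s}e^{wy},\qquad\text{and write}\quad \hat y=\min\{y,1-y\}.
\end{equation}
The Thomas-Fermi (TF) density will turn out to be $\rho(y)/(2\pi w)$, supported in $0\le y\le1$. Further, let
\begin{equation}\label{defL}
\Lambda^2=\frac{w}{\pi\eps^2},\qquad L=\log\Lambda,\qquad \beta=2\Omega w^2,\qquad \kappa=\frac{L}{2\beta}.
\end{equation}
The number $\Lambda$ is the width of the annulus in units of the vortex core size. The \emph{bulk} is the annulus
\[
\cA=\{\hat y\ge\Lambda^{-1/4}\}.
\]
The following heuristics, familiar from \cite{CRY}, explain these definitions.
\begin{itemize}
\item A vortex at position $y$ costs the kinetic energy $L\rho(y)/(2w)$.
\item It gains the energy $\beta\Phi(y)/w$ by compensating part of the rotation field.
\item Vortices should therefore be present precisely when $2\beta\tau^*>L$, that is, $\kappa<\tau^*$.
\end{itemize}

\subsection{The giant vortex energy}

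For real $n>0$ consider
\[
\int_{\R^2}\Big\{\half|\nabla f|^2+\half\Big(\frac nx-\Omega x\Big)^2f^2+\Omega^2Wf^2+\eps^{-2}f^4\Big\},\qquad \int f^2=1 .
\]
For integer $n$ this is $\mathcal E^{\rm GP}[fe^{\ii n\vartheta}]$ with $f$ real. By strict convexity in $f^2$ there is a unique nonnegative minimizer, which is radial and positive for $x>0$. We minimize also over the real numbers $n\in[\Omega x(0)^2,\Omega x(1)^2]$ and call the result $\Egv$. From now on $(n,f)$ is a minimizing pair.

For a function $\psi$ we put
\[
u=\frac{\psi}{fe^{\ii n\vartheta}},\qquad \jv(u)=\operatorname{Im}(\bar u\nabla u).
\]
The function $u$ is defined locally, up to a constant phase, so $|u|$, $|\nabla u|$ and $\jv(u)$ are single valued.

\section{Analysis of the GP Minimizers}

All results concern the limit
\begin{equation}\label{limit}
\min\{s,\ \eps^{-1},\ \Lambda\}\to\infty ,
\end{equation}
and error terms are uniform in the remaining freedom of the parameters and in the minimizer. The condition $\Lambda\to\infty$ is equivalent to $\Omega\ll\eps^{-3}+\eps^{-4}s^{-1/2}$. It holds automatically at speeds comparable to the critical one.

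\subsection{The third critical velocity}

By Lemma \ref{lem:TF} below,
\[
S(T)=\frac{8T\tau^*(T)}{\sqrt{\pi M(T)}}
\]
is an increasing bijection of $(0,\infty)$. We define the crossover function and the critical speed by
\begin{equation}\label{Oc}
\Theta\big(S(T)\big)=\frac{8\tau^*(T)}{\pi M(T)},\qquad \ell=\log\min\{s,\eps^{-1}\},\qquad \Oc=\frac{\Theta(s\eps\ell)}{\eps^2\ell}.
\end{equation}

\begin{teo}[Location of the transition]\label{thm:1}
There is a universal constant $C_0$ such that, for every fixed $\delta\in(0,1)$, the following holds eventually in the limit \eqref{limit}.
\begin{itemize}
\item[(i)] If $\Omega\ge(1+C_0\log\ell/\ell)\,\Oc$, then $\psi^{\rm GP}$ has no zeros in $\cA$.
\item[(ii)] If $\delta\Oc\le\Omega\le(1-C_0\log\ell/\ell)\,\Oc$, then $\psi^{\rm GP}$ has a vortex in $\cA$. That is, $\cA$ contains a topological disc on whose boundary $\psi^{\rm GP}$ does not vanish and has nonzero degree.
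\end{itemize}
\end{teo}

We have $\Theta(\sigma)\simeq18/(\pi\sigma)^2$ as $\sigma\to0$ and $\Theta(\infty)=4/(3\pi)$. Hence
\begin{equation}\label{regimes}
\Oc=(1+o(1))\times
\begin{cases}
\dfrac{18}{\pi^2\,\eps^4s^2(\log s)^3}&\text{if } s\eps|\log\eps|\to0,\\[3mm]
\dfrac{\Theta(\sigma)}{\eps^2|\log\eps|}&\text{if } s\eps|\log\eps|\to\sigma\in(0,\infty),\\[3mm]
\dfrac{4}{3\pi\,\eps^2|\log\eps|}&\text{if } s\eps|\log\eps|\to\infty .
\end{cases}
\end{equation}

\subsection{The giant vortex regime}

\begin{teo}[Density, energy and circulation above $\Oc$]\label{thm:2}
In case (i) of Theorem \ref{thm:1},
\[
|\psi^{\rm GP}|^2=\frac{\rho(y)}{2\pi w}\,(1+o(1))\quad\text{uniformly in }\cA,\qquad
\EGP=\Egv+\half\dist(n,\Z)^2+o(1).
\]
The winding number $N$ of $\psi^{\rm GP}$ around the hole satisfies $|N-n|\le\dist(n,\Z)+o(1)$, and $n=\Omega\,x(y_*)^2$ with $y_*=\bar y+o(1)$.
\end{teo}

\subsection{The vortex band regime}

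For $0<\kappa<\tau^*$ put
\[
V(y)=y-\bar y+\kappa\,\frac{\rho'(y)}{\rho(y)} .
\]
By Lemma \ref{lem:v}, the set $\{V'>0\}$ is an interval, and in it each of the equations
\begin{equation}\label{ab}
\Phi(a)+V(a)\int_0^a\rho=\kappa\rho(a),\qquad \Phi(b)-V(b)\int_b^1\rho=\kappa\rho(b)
\end{equation}
has exactly one solution, with $a<b$. Let $v$ be equal to $V(a)$ on $[0,a]$, to $V$ on $[a,b]$ and to $V(b)$ on $[b,1]$. Thus
\begin{equation}\label{vprime}
v'=\big(1+\kappa(\log\rho)''\big)\,\mathbf 1_{[a,b]} .
\end{equation}

\begin{teo}[Energy and vorticity below $\Oc$]\label{thm:3}
Fix $\delta\in(0,\half)$ and let $\delta\le\Omega/\Oc\le1-\delta$. Then eventually $\kappa<\tau^*$, the quantities $a$, $1-b$, $\int\rho v^2$ and $\int v'$ are bounded below by a constant $c_\delta>0$, and
\[
\EGP=\Egv-2\Omega^2w^2\Big(\int_0^1\rho v^2+o(1)\Big).
\]
Moreover, $\cA$ contains disjoint topological discs $\cB_i$ of diameter $o(w)$ on whose boundaries $\psi^{\rm GP}$ does not vanish, with the following property. Let $d_i$ be their degrees and $(y_i,\vartheta_i)$ their centres. For each fixed $\varphi\in C^1_c((0,1)\times\mathbb S^1)$, the three quantities
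\[
\frac1{2\pi}\int_{\R^2}\varphi\,\curl\jv(u),\qquad \sum_id_i\varphi(y_i,\vartheta_i),\qquad \sum_i|d_i|\varphi(y_i,\vartheta_i)
\]
are all equal to
\[
2\Omega w\Big(\int\varphi(y,\vartheta)\,v'(y)\,\dd y\,\frac{\dd\vartheta}{2\pi}+o(1)\Big).
\]
\end{teo}

To leading order the vortices thus occupy the band $a\le y\le b$, with density $\Omega v'/\pi$ per unit area. Inside the band, \eqref{vprime} is the formula of Sheehy and Radzihovsky \cite{SR}. That formula and its vortex-free edge zones were derived rigorously for speeds comparable to the \emph{first} critical speed in \cite{CR}; see also \cite{BJOS}. An extension to the third critical speed of the flat trap is outlined in \cite[Section 2.2]{CR}. Theorem \ref{thm:3} covers the whole range from soft to flat traps.

\subsection{Comparison with the soft and the flat case}

\begin{itemize}
\item By \eqref{regimes}, the flat law is valid as soon as $s\gg(\eps|\log\eps|)^{-1}$, and it fails for smaller $s$. This accounts for the non-commuting limits of \cite{CPRY3,CPRY4}.
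\item At the transition $\Lambda^2$ is of order $\min\{s\ell^2,\ell/\eps\}$. The last vortices are therefore small compared with the annulus whenever $s$ is large, and the density profile is of TF type.
\item The criterion of \cite{CD} rests on the pointwise bound $|\curl\jv(u)|\le|\nabla u|^2$. This bound misses the factor $L$ in the cost of a small vortex, which has the following consequence.
\end{itemize}

\begin{cor}[Fixed exponent]\label{cor}
For every $\delta\in(0,\half)$ there is $s_\delta$ with the following property. Fix $s\ge s_\delta$ and $\Omega_0>0$, let $\Omega=\Omega_0\eps^{-4}$ with $\eps$ sufficiently small, and put $\Omega_s=18\pi^{-2}s^{-2}(\log s)^{-3}$.

If $\delta\Omega_s\le\Omega_0\le(1-\delta)\Omega_s$, every minimizer has a vortex in $\cA$. If $\Omega_0\ge(1+\delta)\Omega_s$, no minimizer vanishes in the bulk annulus of \cite{CD}, which contains $\cA$. The constant $\Omega_{\rm CD}(s)$ is of order $s^{-2}$, so it is not the critical value for large $s$.
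\end{cor}

\section{Proofs}

We use several established tools: the energy splitting of Lassoued and Mironescu \cite{LM}, a potential function and a division into cells as in \cite{CRY,R}, a pointwise treatment of the low density region as in \cite{AJR}, vortex balls \cite{J,Sa,SS}, and the Jacobian estimate \cite{JS}.

Two points require care. First, the annulus may be arbitrarily long compared with any function of $\Lambda$. In the lower bound every error must therefore be proportional to the energy, and none to the length. Second, the estimates must be uniform in the steepness of the outer wall, which we achieve by concavity arguments.

Constants $C,c>0$ are universal in case (i) of Theorem \ref{thm:1} and may depend on $\delta$ otherwise. They never depend on $\eps$, $s$, $\Omega$ or $T$.

\subsection{The TF profile and the crossover function}

Let $P=p_T/M$ on all of $\R$, so that $\rho=P$ on $[0,1]$.

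\begin{lem}\label{lem:TF}
\begin{itemize}
\item[(a)] On $(0,1)$ we have $\hat y\le\rho\le2$ and $|\rho'|\le\rho/\hat y$. Outside $(0,1)$ we have $P\le\hat y$. If $k(0)=k(1)=0$ and $|k'|\le\rho$, then $|k|\le2\hat y\rho$. Moreover $\frac14\le\bar y\le\frac34$, $\tau\le2\hat y$ and $\frac1{48}\le\tau^*\le1$.
\item[(b)] $\tau^*$ is continuous, with $\tau^*(0+)=\frac1{16}$ and $\tau^*(\infty)=\frac1{12}$.
\item[(c)] $0<TM'/M\le1$, and $S(tT)\ge t^{1/32}S(T)$ for $t\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $P$ is concave, vanishes at $0$ and $1$, and has integral $1$ over $[0,1]$. Its maximum therefore lies in $[1,2]$, and the bounds on $\rho$, $\rho'$ and $P$ follow by comparison with chords and tangents. Concavity also gives $\rho(t)\le2\rho(y)$ for $t$ between $y$ and the nearer endpoint. This proves the bound on $k$, and $k=\Phi$ gives $\tau\le2\hat y$. Finally, $\rho\le2$ implies the bounds on $\bar y$, and also
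\[
\tau^*\ge\int\Phi=\int(y-\bar y)^2\rho\ge\tfrac1{48}.
\]

(b) The density $\rho_T$ depends continuously on $T\in[0,\infty]$, boundedly and locally uniformly in $(0,1)$. Since $\tau\le2\hat y$, the function $\tau_T$ is continuous in $T$ for the uniform norm. Direct integration gives $\tau_0=y(1-y)/4$ and $\tau_\infty=y(1-y)/3$.

(c) Put $r=T/2$, $m=2M=\coth r-1/r\in(0,1)$ and $k=r\,\dd m/\dd r$. Then $k>0$ because $\sinh r>r$, and $k=r(1-m^2)-2m$. We claim that
\begin{equation}\label{lang}
k\le m(1-m^2),\qquad k\le1-m .
\end{equation}
The first inequality says that Cohen's approximation \cite{Co} of the inverse Langevin function is an upper bound. To prove it, let
\[
Z=m(1-m^2)-k=m(3-m^2)-r(1-m^2).
\]
Near $r=0$ we have $Z=r^3/135+O(r^5)$. At a positive zero of $Z$ we would have $\dd m/\dd r=(1-m^2)^2/(3-m^2)$, and hence
\[
\frac{\dd Z}{\dd r}=\frac{m^2(1-m^4)}{3-m^2}>0 .
\]
So there is no first positive zero, and $Z>0$. For the second inequality, note that $p_T'(0)=1-T/(e^T-1)=r(1-m)$ is increasing in $T$, and
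\begin{equation}\label{p0}
T\partial_T\log p_T'(0)=1-\frac k{1-m}.
\end{equation}
This proves \eqref{lang}. In particular $0<TM'/M=k/m\le1$.

Next, up to a factor independent of $y$, we have $p_T(y)=\int_0^1G(y,t)e^{Tt}\dd t$ with $G(y,t)=\min\{y,t\}(1-\max\{y,t\})$. For $y<y'$ the ratio $G(y',t)/G(y,t)$ is nondecreasing in $t$. The mean of $t$ for the weight $G(y,t)e^{Tt}$ is therefore nondecreasing in $y$, and so is $\partial_T\log p_T(y)$. Now
\[
\tau_T(y)=\frac1{M\,p_T(y)}\int_0^y\!\dd t\int_y^1\!\dd t'\,(t'-t)\,p_T(t)\,p_T(t').
\]
When we differentiate in $T$, we bound $\partial_T\log p_T$ from below at $t'$ by its value at $y$, and at $t$ by its limit at $0$. With \eqref{p0} this gives
\[
T\partial_T\log\frac{T\tau_T(y)}{\sqrt M}\ge2-\frac k{1-m}-\frac{3k}{2m}.
\]
By \eqref{lang} the right side is at least $\half(1-m)^2$, and also at least $1-\frac32(1-m)/m$. The first bound for $m\le\frac34$ and the second for $m\ge\frac34$ show that it is at least $\frac1{32}$. Integrate in $T$ and maximize over $y$.
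\end{proof}

We have $M\simeq T/12$ as $T\to0$ and $M(\infty)=\half$. Thus $S\simeq\sqrt{3T/\pi}$ and $\Theta(S(T))\simeq6/(\pi T)$ as $T\to0$, while $\Theta(\infty)=4/(3\pi)$. This proves \eqref{regimes}. Also, $S(T)$ is comparable to $\max\{\sqrt T,T\}$.

\begin{lem}\label{lem:par}
Given $C_1$, the constant $C_0$ can be chosen such that eventually
\[
2\beta\tau^*\le L-C_1\log L\quad\text{in case (i)},\qquad L+\log L\le2\beta\tau^*\le CL\quad\text{in case (ii)}.
\]
Under the hypothesis of Theorem \ref{thm:3}, $c\le\kappa\le\tau^*-c$.
\end{lem}

\begin{proof}
Define $T_c$ by $S(T_c)=s\eps\ell$ and put $t=T/T_c$. From \eqref{defw} and \eqref{defL},
\[
2\beta\tau^*=\frac{S(T)}{2s\eps}=\frac\ell2\,\frac{S(tT_c)}{S(T_c)},\qquad \Omega=\frac{2}{\pi\eps^2M\beta}.
\]
So $t=1$ corresponds to $\Omega=\Oc$. By \eqref{defw} and Lemma \ref{lem:TF}(c), the ratio $\Omega/\Oc$ lies between $t^{-1}$ and $t^{-3/2}$.

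The number $T_c$ is comparable to $\min\{(s\eps\ell)^2,s\eps\ell\}$. Hence $\Lambda^2=tT_c/(\pi s\eps^2)$ is comparable to $t\min\{s\ell^2,\ell/\eps\}$, and
\[
L=\half\ell+\half\log t+O(\log\ell).
\]

In case (i) we have $t\le(1+C_0\log\ell/\ell)^{-2/3}$ and $2\beta\tau^*\le\half\ell t^{1/32}$. If $t<\ell^{-32}$, then $2\beta\tau^*\le\half$ and the claim is clear. Otherwise $L=\half\ell+O(\log\ell)$ and $2\beta\tau^*\le\half\ell-\frac1{100}C_0\log\ell$, which suffices for large $C_0$.

In case (ii) we have $(1-C_0\log\ell/\ell)^{-2/3}\le t\le1/\delta$. Thus $L=\half\ell+O(\log\ell)$ and $\half\ell t^{1/32}\le2\beta\tau^*\le C\ell$. This gives the remaining claims, since $t\ge1/(1-\delta)^{2/3}$ in Theorem \ref{thm:3}.
\end{proof}

\subsection{The limiting vortex distribution}

\begin{lem}\label{lem:v}
Let $0<\kappa<\tau^*$. Then $a<b$ are well defined by \eqref{ab}. The function $h(y)=\Phi(y)+\int_0^y\rho v$ satisfies
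\[
h(0)=h(1)=0,\qquad |h'|\le\rho,\qquad 0\le h\le\kappa\rho,\qquad h=\kappa\rho\ \text{ on }[a,b].
\]
Moreover $0\le v'\le1$, $|v|\le1$, $\min\{a,1-b\}\ge\kappa/2$, and
\[
\int v'\ge\Big(\int\rho v^2\Big)^{1/2}\ge\frac{\tau^*-\kappa}{96}.
\]
\end{lem}

\begin{proof}
Put $\alpha=e^{Ty}/((e^T-1)p_T)>0$ and $k=p_T'/(Tp_T)$. Since $p_T^{(j)}=-T^j\alpha p_T$ for $j\ge2$,
\[
-(\log\rho)''''=T^4\big[\alpha(1-4k+12k^2)+3\alpha^2+6k^4\big]>0 .
\]
So $V'$ is strictly concave, and it tends to $-\infty$ at both endpoints. Hence $\{V'>0\}$ is an interval $(y_-,y_+)$, possibly empty, and $V'<0$ outside its closure. Define
\[
H_-=\Phi-\kappa\rho+V\int_0^y\rho,\qquad H_+=\Phi-\kappa\rho-V\int_y^1\rho .
\]
Since $(\Phi-\kappa\rho)'=-\rho V$, we have $H_-'=V'\int_0^y\rho$ and $H_+'=-V'\int_y^1\rho$. Also $H_-(0+)=H_+(1-)=0$.

The function $\Phi-\kappa\rho$ has a positive interior maximum, at $y_0$ say. There $V=0$, $V'\ge0$ and $H_\pm>0$. So the interval is not empty and $y_-\le y_0\le y_+$. As $H_-(y_-)<0$ and $H_+(y_+)<0$, there are unique zeros $a\in(y_-,y_0)$ of $H_-$ and $b\in(y_0,y_+)$ of $H_+$ in the interval.

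Now $(h-\kappa\rho)'=\rho(v-V)$. Together with \eqref{ab} this gives $h=\kappa\rho$ on $[a,b]$ and $h(1)=0$. On each of $(0,a)$ and $(b,1)$ the function $v-V$ is first negative and then positive, and $h-\kappa\rho$ vanishes at both ends. Hence $h\le\kappa\rho$.

Since $\log\rho$ is concave, $0\le v'\le1$. Therefore $h'/\rho=v-y+\bar y$ is nonincreasing with slope at least $-1$, and it has a zero. This gives $h\ge0$ and $|h'|\le\rho$. By Lemma \ref{lem:TF}(a) we get $h\le2\hat y\rho$, and so $\hat y\ge\kappa/2$ on $[a,b]$.

Finally, $h(1)=0$ means $\int\rho v=0$, so that $|v|\le\int v'\le1$. At a maximum point $y_1$ of $\tau$ we have $\rho(y_1)\ge\hat y_1\ge\frac1{96}$, and
\[
\rho(y_1)(\tau^*-\kappa)\le(\Phi-h)(y_1)\le\Big(\int\rho v^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The giant vortex profile}

By Lemma \ref{lem:par} we may assume from now on that $\Lambda\to\infty$ and $\beta\le CL$. The definitions then give
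\begin{equation}\label{small}
w\le\frac wM=\frac{\beta^2}{4\Lambda^2}\le\frac{CL^2}{\Lambda^2}.
\end{equation}
Two small lengths will be used:
\[
\gamma=\Lambda^{-1/3},\qquad \eta=L^{-2}.
\]

We pass to the conformal coordinates $(y,z)$, with $z=\vartheta/w$ of period $2\pi/w$. From now on $\nabla$, $\jv$ and $\curl\jv=\partial_yj_z-\partial_zj_y$ refer to these coordinates. Put
\[
\dd\omega=\frac w{2\pi}\dd y\,\dd z,\qquad \Psi=\sqrt{2\pi w}\,\psi,\qquad g=\sqrt{2\pi w}\,f,\qquad \widetilde W=\frac W{wM},\qquad B=w(\Omega x^2-n).
\]
For functions of $y$ alone, $\dd\omega$ reduces to $\dd y$. The constraint is $\int x^2|\Psi|^2\dd\omega=1$, and by \eqref{defw}
\begin{equation}\label{scaled}
w^2\mathcal E^{\rm GP}[\psi]=\int\Big\{\half|(\nabla-\ii w\Omega x^2\ez)\Psi|^2+\Lambda^2x^2\big(\widetilde W|\Psi|^2+\half|\Psi|^4\big)\Big\}\dd\omega .
\end{equation}
The profile satisfies $\int x^2g^2=1$ and $g',Bg\in L^2(\R)$. With a multiplier $\mu$ it solves
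\begin{equation}\label{ode}
g''=2\Lambda^2x^2(g^2-R)\,g,\qquad R=\mu-\widetilde W-\frac{B^2}{2\Lambda^2x^2}.
\end{equation}

The function $R$ is \emph{strictly concave in $y$}. Indeed, up to an additive constant it is a negative multiple of $\Omega^2x^s/s+n^2/(2x^2)$.

Write $n=\Omega x(y_*)^2$ with $y_*\in[0,1]$. With $\phi(t)=e^t-1-t$ we have
\[
W=\tfrac1s\phi(s\log x)-\half\phi(2\log x),\qquad \tfrac1s\phi(s\log x)=wM(\max P-P(y)),
\]
where the second identity follows from \eqref{defy}. Put $\nu=\mu-\max P$. By \eqref{small}, on $-1\le y\le2$,
\begin{equation}\label{expand}
\begin{gathered}
x=1+O(w),\qquad B=\beta(y-y_*)(1+O(w)),\\
\mu-\widetilde W=P+\nu+O(\Lambda^{-1}),\qquad R=P+\nu+O(\Lambda^{-1}).
\end{gathered}
\end{equation}
The potential function is
\[
F(y)=-\int_{-\infty}^yg^2B .
\]

\begin{lem}\label{lem:g}
We have $\mu\le C$, $g\le C$, $y_*=\bar y+O(\gamma)$ and $\int g^2B=0$. Moreover,
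\begin{gather}
|g^2-\rho|+|F/\beta-\Phi|\le C\gamma\quad\text{for }\hat y\ge\gamma,\qquad \int_{\hat y\le\gamma}g^2\big(1+x^2+|B|/\beta\big)\le C\gamma,\label{gest}\\
0\le F\le\half g^2\quad\text{for }\hat y\le\eta .\label{Fest}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: shape and local bounds.} By \eqref{ode}, $g^2\le R$ at local maxima of $g$ and $g^2\ge R$ at local minima. A local minimum between two higher local maxima would contradict the concavity of $R$. So $g$ first increases and then decreases, and $g^2\le\max R$.

For an interval $I=[y_0-r,y_0+r]\subset[-1,2]$ we claim that
\begin{equation}\label{local}
\min_IR-C(\Lambda r)^{-2}\le g^2(y_0)\le\max_IR_++C(\Lambda r)^{-2}.
\end{equation}
For the lower bound let $y_1$ maximize $\cos(\pi(y-y_0)/2r)/g$ on $I$. There $g''/g\ge-\pi^2/(4r^2)$, so $g^2(y_1)\ge\min_IR-C(\Lambda r)^{-2}$. Also $g(y_0)\ge g(y_1)$.

For the upper bound let $\zeta=r^2-(y-y_0)^2$. At the maximum of $\zeta g$ we have $g''/g\le2\zeta'^2/\zeta^2+2/\zeta\le10r^2/\zeta^2$. Hence $\zeta^2g^2\le r^4\max_IR_++Cr^2\Lambda^{-2}$ at that point, and therefore on all of $I$.

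\emph{Step 2: the multiplier and the tails.} Take $r=\gamma^2$ in \eqref{local} and use $|\rho'|\le2/\hat y$. This gives
\begin{equation}\label{gnu}
|g^2-(\rho+\nu)_+|\le C\gamma\qquad\text{for }\hat y\ge\gamma .
\end{equation}
The normalization implies $\nu\le C\gamma$. By \eqref{expand} and concavity it follows that $\mu\le C$ and $g^2\le\max R\le C$.

Now use $P\le\hat y$ outside $(0,1)$ and \eqref{expand}. Beyond $[-1,2]$ use the concavity of $R$ and the monotonicity of $W$. We find a constant $C_2$ with
\begin{equation}\label{outside}
R\le\half\hat y<0\quad\text{and}\quad\widetilde W\ge\mu\qquad\text{for }\hat y\le-C_2\gamma .
\end{equation}
Let $\zeta(y)$ vanish for $\hat y\ge-C_2\gamma$, equal $1$ for $\hat y\le-2C_2\gamma$, and be linear in between. Multiplying \eqref{ode} by $\zeta^2g$ and integrating, we get
\[
\int\zeta^2x^2|R|g^2\le\half\Lambda^{-2}\int\zeta'^2g^2\le C\gamma^5 .
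\]

In the region \eqref{outside} we also have $1+x^2+|B|/\beta\le Cx^2|R|/\gamma$. For $x\ge\half$ this follows from $|B|/\beta\le C(1+|\hat y|)x^2$ and $|R|\ge\half|\hat y|$. For $x\le\half$ the quantity $|B|/\beta$ is comparable to $1/w$, while $x^2|R|\ge B^2/(2\Lambda^2)\ge c/(wM)$ by \eqref{small}.

These estimates and $g\le C$ prove the integral bound in \eqref{gest}. The normalization and \eqref{gnu} then give $\nu\ge-C\gamma$. Hence $|g^2-\rho|\le C\gamma$ for $\hat y\ge\gamma$.

\emph{Step 3: the optimal phase.} We now know that $\int g^2B=\beta(\bar y-y_*+O(\gamma))$. At fixed $g$, the $n$-derivative of the energy is a negative multiple of $\int g^2B$. Since $\frac14\le\bar y\le\frac34$, the minimum over $n$ is not attained at $y_*=0$ or $y_*=1$. So $\int g^2B=0$ and $y_*=\bar y+O(\gamma)$. The estimate for $F$ in \eqref{gest} follows. Also $F\ge0$, because $B$ changes sign only once.

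\emph{Step 4: the bound $F\le\half g^2$.} Put $q=g'+Bg\in L^2(\R)$. Since $B'>0$, \eqref{ode} and \eqref{outside} give
\[
q'-Bq=\big[B'+2\Lambda^2x^2(\widetilde W+g^2-\mu)\big]g\ge0\qquad\text{for }\hat y\le-\eta .
\]
On $y\le-\eta$ we have $B<0$. If $q$ were negative at some point there, it would be at least as negative everywhere to the left of that point, contradicting $q\in L^2$. So $-g^2B\le gg'$, and integration gives $F\le\half g^2$. In the same way $q\le0$ on $y\ge1+\eta$, and there $F=\int_y^\infty g^2B\le\half g^2$.

It remains to treat $|\hat y|\le\eta$. We consider $|y|\le\eta$; the outer edge is handled in the same way. For $y'\le y\le\half$ we have $g(y')\le Cg(y)$. Indeed, by Step 1 either $g$ increases up to $y$, or $g(y)\ge g(\half)\ge c$.

On $[-2\eta,-\eta]$, \eqref{outside} gives $g'\ge0$ and $g''\ge\half\Lambda^2\eta g$. Thus $g(-\eta)\ge\frac14\Lambda^2\eta^3g(-2\eta)$. For $|y|\le\eta$ we conclude that
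\[
F(y)\le\half g^2(-2\eta)+C\beta\eta\,g^2(y)=o(1)\,g^2(y).\qedhere
\]
\end{proof}

\subsection{Splitting of the energy}

Let $\cC=\{\hat y\ge\eta\}\subset\cA$. On $\cC$, Lemmas \ref{lem:TF} and \ref{lem:g} give
\begin{equation}\label{onC}
g^2=\rho\,(1+O(\gamma/\eta))\ge\half\eta,\qquad F=\beta g^2(\tau+O(\gamma/\eta)).
\end{equation}
Fix a smooth cutoff $\chi(y)\in[0,1]$ that vanishes for $\hat y\le2\eta$, equals $1$ for $\hat y\ge3\eta$, and satisfies $|\chi'|\le C/\eta$. Since $\tau\le2\hat y$, on $\cC$ we have
\begin{equation}\label{chiF}
(1-\chi)F\le Cg^2/L,\qquad |(\chi F)'|\le C\beta g^2 .
\end{equation}

Insert $\Psi=ge^{\ii wnz}u$ in \eqref{scaled}. Then use $|\partial_y(gu)|^2=g^2|\partial_yu|^2+\partial_y(gg'|u|^2)-gg''|u|^2$, equation \eqref{ode} and the two normalizations. The result is
\begin{equation}\label{split}
w^2\big(\mathcal E^{\rm GP}[\psi]-\Egv\big)=\int\big\{e(u)+F'j_z\big\}\dd\omega,\qquad e(u)=\half g^2|\nabla u|^2+\half\Lambda^2x^2g^4(1-|u|^2)^2 .
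\end{equation}
This identity holds for normalized $\psi\in C_c^\infty(\R^2\setminus\{0\})$. It also holds when $u$ is bounded and Lipschitz, since $gg'\in L^1$.

We write $\Delta=w^2(\EGP-\Egv)$. The choice $u=e^{\ii q_0z}$, with $n+q_0/w$ an integer nearest to $n$, gives
\begin{equation}\label{trivial}
\Delta\le\half w^2\dist(n,\Z)^2\,(1+O(\gamma)).
\end{equation}
For the function $u$ associated with $\psi^{\rm GP}$ put
\[
\cD=\int_{\cC}e(u)\,\dd\omega,\qquad \cQ=\half\Lambda^2\int_{\hat y<\eta}x^2(|\Psi|^2-g^2)^2\dd\omega .
\]

\begin{lem}\label{lem:split}
$\displaystyle \Delta\ge(1-C/L)\,\cD+\cQ-\int\chi F\,\curl\jv\,\dd\omega$.
\end{lem}

\begin{proof}
For $\psi\in C_c^\infty(\R^2\setminus\{0\})$ we have $\int F'j_z\,\dd\omega=-\int F\curl\jv\,\dd\omega$. We bound the part containing $(1-\chi)F$ by means of $|\curl\jv|\le|\nabla u|^2$. Outside $\cC$ it is absorbed by $\half g^2|\nabla u|^2$, by \eqref{Fest}. Inside $\cC$ it is at most $C\cD/L$, by \eqref{chiF}.

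This proves the inequality for such $\psi$, with $\mathcal E^{\rm GP}[\psi]$ in place of $\EGP$. These functions are dense in the form domain, because a point has zero capacity. Both sides of the inequality are continuous in the form norm, so it extends to $\psi^{\rm GP}$.
\end{proof}

\subsection{Vortex balls}

We use the following result, which is \cite[Theorem 4.1]{SS} with $A=0$ and $\alpha=\half$.

\medskip
\noindent\emph{There are universal constants $\xi_0$ and $C$ with the following property. Let $Q\subset\R^2$ be open, let $\xi<\xi_0$, and put $Q_\xi=\{\zeta\in Q:\dist(\zeta,\partial Q)>\xi\}$. Suppose that}
\[
\cG_Q=\int_Qe_\xi(u)\le\xi^{-1/2},\qquad e_\xi(u)=\half|\nabla u|^2+\frac{(1-|u|^2)^2}{4\xi^2}.
\]
\emph{For $r\in(\xi^{1/4},1)$ there are finitely many disjoint closed discs, with radii summing to $r$, that cover $Q_\xi\cap\{||u|-1|\ge\xi^{1/8}\}$. Let $\cN_Q$ be the part of their union lying in $Q_\xi$, and let $\mathsf d$ be the sum of the absolute degrees of the discs contained in $Q_\xi$. Then $\mathsf d\le C\cG_Q/|\log\xi|$ and, if $\mathsf d\neq0$,}
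\begin{equation}\label{SS}
\int_{\cN_Q}e_\xi(u)\ge\pi\mathsf d\Big(\log\frac r{\mathsf d\,\xi}-C\Big).
\end{equation}

\begin{lem}\label{lem:balls}
There are a set $\cN\subset\cC$ with $\omega(\cN)\le CL^{-16}$, disjoint closed discs $\cB_i\subset\cC$ of radii at most $L^{-11}$, and weights $\lambda_i\in[0,1]$ with the following properties. We have $|u|\ge\half$ on $\partial\cB_i$. If $d_i$ is the degree and $\zeta_i=(y_i,z_i)$ the centre of $\cB_i$, then
\begin{equation}\label{cost}
\int_{\cN}e(u)\,\dd\omega\ge\frac w2\,(L-C\log L)\sum_i\rho(y_i)|d_i| .
\end{equation}
For every Lipschitz function $H$ supported in $\{\hat y\ge2\eta\}$,
\begin{equation}\label{jac}
\Big|\int H\curl\jv\,\dd\omega-w\sum_i\lambda_id_iH(\zeta_i)\Big|\le CL^{-2}\,\|H\|\,\cD,\qquad \|H\|=\sup|H|+\sup|\nabla H| .
\end{equation}
\end{lem}

\begin{proof}
Put $\xi=2L/\Lambda$. By \eqref{onC}, $e(u)\ge g^2e_\xi(u)\ge\half L^{-2}e_\xi(u)$ on $\cC$.

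Take a square grid whose mesh lies in $[\half L^{-3},L^{-3}]$ and divides $2\pi/w$. By averaging over translations we can place it so that the $2L^{-7}$-neighbourhood $\Sigma$ of the grid lines satisfies
\[
\int_{\Sigma\cap\cC}e(u)\,\dd\omega\le CL^{-4}\cD .
\]
Consider the open cells $Q$ contained in $\cC$. Their closures cover $\{\hat y\ge2\eta\}$, and $\frac w{2\pi}\sum_Q\cG_Q\le2L^2\cD$.

Call $Q$ \emph{good} if $\cG_Q\le L^{22}$. In each good cell apply the quoted theorem with $r=L^{-11}$. Let $\cN$ be the union of the sets $\cN_Q$, and let the $\cB_i$ be the discs contained in the sets $Q_\xi$. The fraction of a cell occupied by $\cN$ is at most $CL^{-16}$.

Since $\mathsf d\le L^{22}$, the bracket in \eqref{SS} is at least $L-C\log L$. By \eqref{onC} and $|\rho'|\le\rho/\eta$, we have $g^2\ge(1-C/L)\rho(y_i)$ on the cell containing $\cB_i$. This proves \eqref{cost}.

For \eqref{jac} choose cutoffs $\chi_Q\in[0,1]$ with $|\nabla\chi_Q|\le CL^7$, equal to $1$ on $Q\setminus\Sigma$ and supported in the points of $Q$ at distance at least $L^{-7}$ from $\partial Q$. Put $\lambda_i=\chi_Q(\zeta_i)$ for $\cB_i\subset Q$. The function $H(1-\sum\chi_Q)$ is supported in $\Sigma\cap\cC$, so its contribution is at most
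\[
\|H\|\int_{\Sigma\cap\cC}|\nabla u|^2\dd\omega\le CL^{-2}\|H\|\cD .
\]
For $H_Q=H\chi_Q$ we have $\|H_Q\|\le CL^7\|H\|$. It is therefore enough to prove
\begin{equation}\label{cell}
\Big|\int_QH_Q\curl\jv\,\dd y\,\dd z-2\pi\sum_{\cB_i\subset Q}d_iH_Q(\zeta_i)\Big|\le CL^{-11}\|H_Q\|\,\cG_Q .
\end{equation}
We shall use $\int_Q|1-|u|^2|\,|\nabla u|\le C\xi\cG_Q$.

If $Q$ is not good, the sum is empty and
\[
\int_Q|\jv|\le C\big(\cG_Q^{1/2}+\xi\cG_Q\big)\le CL^{-11}\cG_Q .
\]
An integration by parts gives \eqref{cell}.

If $Q$ is good, let $\tilde u=u/\max\{|u|,\half\}$. Then $|\jv(u)-\jv(\tilde u)|\le C|1-|u|^2|\,|\nabla u|$. Replacing $u$ by $\tilde u$ thus costs at most $C\xi\|H_Q\|\cG_Q$. Every disc that meets the support of $H_Q$ lies in $Q_\xi$, and on that support $\curl\jv(\tilde u)$ vanishes outside the discs. Moreover,
\[
\int_{\cB_i}\curl\jv(\tilde u)=2\pi d_i,\qquad |\curl\jv(\tilde u)|\le C|\nabla u|^2 .
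\]
Replacing $H_Q$ by $H_Q(\zeta_i)$ on each $\cB_i$ costs at most $Cr\|H_Q\|\cG_Q$. This proves \eqref{cell}.
\end{proof}

\subsection{Rings of vortices as trial functions}

\begin{lem}\label{lem:trial}
Fix $K\ge1$ and $c_0>0$. Let $y_1,\dots,y_K$ satisfy $\hat y_k\ge c_0$ and have mutual distances at least $c_0$. Let $|q_0|\le CL$ and $1\le q_k\le CL$ for $k\geq 1$, and put $A=q_0+\sum_{k\ge1}q_k\mathbf 1_{y>y_k}$. Then
\[
\Delta\le\half\int_0^1\rho A^2+\sum_{k\ge1}q_k\,\rho(y_k)\big(\half L-\beta\tau(y_k)\big)+C_{K,c_0}\sum_{k\ge1}q_k .
\]
\end{lem}

\begin{proof}
Increasing each $q_k$ by less than $w$ changes the right side by $o(1)$. So we may assume that $n+q_0/w$ and all $q_k/w$, $k\ge1$, are integers. Put
\[
U_k=1-e^{q_k(y-y_k+\ii z)},\qquad u=c_1\,m\,e^{\ii q_0z}\prod_{k=1}^K\frac{U_k}{|U_k|}.
\]
Here $m=\min\{1,\Lambda\,\mathsf r\}$, where $\mathsf r$ is the distance to the set of zeros of the $U_k$. The constant $c_1$ normalizes the single valued function $\Psi=ge^{\ii wnz}u$. The zeros of $U_k$ lie on the circle $y=y_k$ with spacing $2\pi/q_k$. Hence $c_1^2=1+O(L\Lambda^{-2})$, and the terms of \eqref{split} coming from $|\nabla m|^2$ and from the quartic energy are $O(\sum q_k)$.

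Write $\nabla\arg U_k=q_k\mathbf 1_{y>y_k}\ez+X_k$ and $t=|y-y_k|$. For $t>0$ the field $X_k$ is the gradient of $\arg(1-e^{-q_k(t\pm\ii z)})$. Expanding the logarithm in a Fourier series, we find for the averages over $z$
\[
\langle X_k\rangle=0,\qquad \langle|X_k|^2\rangle=\frac{q_k^2}{e^{2q_kt}-1}.
\]
Also, $|X_k|=q_k/|e^{q_k(t\pm\ii z)}-1|$ is at most $C$ divided by the distance to the zeros of $U_k$. It follows that
\[
\int\big(|X_k|+t|X_k|^2\big)\dd\omega\le C,\qquad \int_{t\le1/\Lambda}m^2|X_k|^2\dd\omega\le Cq_k,
\]
and
\[
\half\int_{t\ge1/\Lambda}|X_k|^2\dd\omega=-\half q_k\log\big(1-e^{-2q_k/\Lambda}\big)\le\half q_kL .
\]
By Lemma \ref{lem:g}, $g^2\le\rho(y_k)+C(t+\gamma)$ everywhere. Therefore
\[
\half\int g^2m^2|X_k|^2\dd\omega\le\half q_k\rho(y_k)L+Cq_k .
\]
The cross terms $\int g^2|X_k||X_l|\,\dd\omega$ with $k\ne l$ are bounded, since at every point one of the two fields is at most $C/c_0$.

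With $X=\sum X_k$, the remaining terms in \eqref{split} are
\[
\int m^2\big\{\half g^2A^2+g^2AX_z+F'(A+X_z)\big\}\dd\omega .
\]
Replacing $m^2$ by $1$ costs $O(L^2/\Lambda)$. The terms containing $X_z$ then vanish, and $\int F'A=-\sum q_kF(y_k)$. By \eqref{gest} we may replace $g^2$ by $\rho$ and $F$ by $\beta\rho\tau$ at the cost $O(\gamma L^2)$. All terms are $O(L^2)$, so the factor $c_1^2$ changes the sum by $o(1)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof12}

By \eqref{chiF}, $\|\chi F\|\le CL$. Lemmas \ref{lem:split} and \ref{lem:balls} therefore give
\begin{equation}\label{basic}
\Delta\ge(1-C/L)\,\cD+\cQ-w\sum_i|d_i|F(y_i).
\end{equation}

\emph{Case (ii).} Apply Lemma \ref{lem:trial} with $K=1$, $q_0=0$, $q_1=1$, and $y_1$ a maximum point of $\tau$. Then $\rho(y_1)\ge\hat y_1\ge\frac1{96}$, and Lemma \ref{lem:par} gives $\Delta\le C-c\log L<0$. By \eqref{basic}, some $d_i$ is nonzero. Since $u$ and $\psi^{\rm GP}$ have the same degree on $\partial\cB_i$, this proves (ii).

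\emph{Case (i).} By \eqref{onC} and \eqref{cost},
\[
w\sum_i|d_i|F(y_i)\le\frac{2\beta\tau^*+o(1)}{L-C\log L}\,\cD .
\]
The constants here and in \eqref{basic} are universal, because $\beta\le24L$ in this case. Choose $C_1$ in Lemma \ref{lem:par} so large that \eqref{basic} yields $\Delta\ge\cD/L$. Then $\cD\le Lw^2$ by \eqref{trivial}. Now \eqref{cost} and \eqref{small} give $\sum|d_i|\le Cw/\eta<1$. So all degrees vanish, and \eqref{basic} improves to
\begin{equation}\label{coercive}
(1-C/L)\,\cD+\cQ\le\Delta\le w^2 .
\end{equation}
For $\Upsilon=|\Psi|^2-g^2$ this implies
\begin{equation}\label{L2}
\Lambda^2\iint x^2\,\Upsilon^2\,\dd y\,\dd z\le Cw .
\end{equation}

To obtain a pointwise bound we use the GP equation. In terms of $\Xi=gu$ it reads
\begin{equation}\label{GPeq}
(\partial_y^2+\partial_z^2)\,\Xi-2\ii B\,\partial_z\Xi=\big[B^2+2\Lambda^2x^2(\widetilde W+|\Xi|^2-\mu')\big]\Xi .
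\end{equation}
Here $0\le\Lambda^2\mu'\le2w^2\EGP\le2\Lambda^2\mu+2w^2$, so $\mu'\le C$. The maximum principle for $|\psi^{\rm GP}|^2$ on $\R^2$, with $W\ge0$, gives $|\Xi|^2\le\mu'\le C$.

On $0\le y\le1$ we have $\widetilde W\le2$ and $|B|\le\Lambda$. Interior estimates for \eqref{GPeq} and \eqref{ode} on the scale $1/\Lambda$ thus give $|\nabla\Upsilon|\le C\Lambda$ for $\hat y\ge1/\Lambda$. If $|\Upsilon|=t$ at a point of $\cA$, then $|\Upsilon|\ge t/2$ on a disc of radius $ct/\Lambda$ around it. So \eqref{L2} implies
\[
|\Upsilon|\le Cw^{1/4}\le CL^{1/2}\Lambda^{-1/2}\qquad\text{in }\cA .
\]
In $\cA$ we have $\rho\ge\Lambda^{-1/4}$ and $g^2=\rho+O(\Lambda^{-1/3})$. Hence $|\Psi|^2=\rho(1+o(1))$ and $|u|=1+o(1)$ there. This proves (i) and the density estimate of Theorem \ref{thm:2}.

On each circle $y=\text{const}$ in $\cC$, the phase of $u$ increases by $2\pi(N-n)$ over the length $2\pi/w$. By the Cauchy-Schwarz inequality,
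\[
\cD\ge\half(1-o(1))\,w^2(N-n)^2 .
\]
Together with \eqref{coercive} and \eqref{trivial} this gives the statements on $\EGP$ and $N$. The estimate of $y_*$ is part of Lemma \ref{lem:g}. \qed

\subsection{Proof of Theorem \ref{thm:3}}

By Lemma \ref{lem:par}, $\beta$ is comparable to $L$ and $c\le\kappa\le\tau^*-c$. The lower bounds on $a$, $1-b$, $\int\rho v^2$ and $\int v'$ follow from Lemma \ref{lem:v}.

\emph{Upper bound.} Fix a large integer $K$. Place a ring at each point $k/K$ for which the interval $((k-1)/K,k/K]$ meets $[a,b]$, and choose
\[
q_0=\beta v(0),\qquad q_k=1+\beta\Big[v\Big(\frac kK\Big)-v\Big(\frac{k-1}K\Big)\Big].
\]
Then $|A/\beta-v|\le1/K+K/\beta$ on $[0,1]$. The functions $\rho$ and $\Phi$ are uniformly Lipschitz near $[a,b]$, and $\half L=\beta\kappa$. So Lemma \ref{lem:trial} gives
\[
\Delta\le\beta^2\Big(\half\int\rho v^2+\int(\kappa\rho-\Phi)v'+\frac CK\Big)+C_KL .
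\]
By Lemma \ref{lem:v},
\[
\int(\kappa\rho-\Phi)v'=\int(h-\Phi)v'=-\int\rho v^2 .
\]
Letting $K\to\infty$ after the limit \eqref{limit}, we obtain
\begin{equation}\label{upper}
\Delta\le-\half\beta^2\int\rho v^2+o(L^2).
\end{equation}

\emph{A priori bounds.} By \eqref{chiF} and the normalization,
\[
\Big|\int\chi F\curl\jv\,\dd\omega\Big|\le C\beta\int_{\cC}g^2|u||\nabla u|\,\dd\omega\le CL\,\cD^{1/2}.
\]
Lemma \ref{lem:split} and \eqref{trivial} then give $\cD\le CL^2$. Using also \eqref{cost}, we get
\begin{equation}\label{apriori}
\begin{gathered}
w\sum_i\rho(y_i)|d_i|\le CL,\qquad \int_{\cC}g^4(1-|u|^2)^2\dd\omega\le\frac{CL^2}{\Lambda^2},\\
\int_{\cN}g^2|u|^2\dd\omega=o(1),\qquad \int_{\cN}g^2|\jv|\,\dd\omega=o(L).
\end{gathered}
\end{equation}

\emph{Lower bound.} Put $H=\beta\chi h$, so that $\|H\|\le CL$. Define $v_1$ on $\cC$ by
\[
(\chi F-H)'=-\beta g^2v_1 .
\]
By \eqref{chiF}, $|h'|\le\rho$ and $h\le2\hat y\rho$, the function $v_1$ is bounded. Where $\hat y\ge3\eta$, Lemma \ref{lem:g} and $h'=\rho(v-y+\bar y)$ give $v_1=v+O(\gamma/\eta)$. In particular $v_1-v\to0$ in $L^2(\cC,\omega)$. We have
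\[
-\int\chi F\curl\jv\,\dd\omega=-\int H\curl\jv\,\dd\omega-\beta\int_{\cC}g^2v_1j_z\,\dd\omega .
\]
We apply \eqref{jac} to the first term. In the second term the set $\cN$ contributes $o(L^2)$, by \eqref{apriori}. Outside $\cN$ we complete the square:
\[
\half|\nabla u|^2-\beta v_1j_z=\half|(\nabla-\ii\beta v_1\ez)u|^2-\half\beta^2v_1^2|u|^2 .
\]
On $\cN$ we use \eqref{cost}. With Lemma \ref{lem:split} and \eqref{apriori} this yields
\begin{multline}\label{lower}
\Delta\ge-\half\beta^2\int\rho v^2+\half\int_{\cC\setminus\cN}g^2|(\nabla-\ii\beta v_1\ez)u|^2\dd\omega\\
+w\beta\sum_i\big(\kappa\rho(y_i)|d_i|-\lambda_i(\chi h)(y_i)\,d_i\big)-o(L^2).
\end{multline}
Each term of the sum is at least $\half\kappa\rho(y_i)(|d_i|-\lambda_id_i)\ge0$, because $0\le h\le\kappa\rho$. Since $\beta^2/w^2=4\Omega^2w^2$, the bounds \eqref{upper} and \eqref{lower} prove the energy asymptotics.

\emph{Vorticity.} The same two bounds show that both nonnegative terms in \eqref{lower} are $o(L^2)$. With \eqref{apriori} and the Cauchy-Schwarz inequality we get
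\begin{equation}\label{conv}
\int_{\cC}g^2|\jv-\beta v\,\ez|\,\dd\omega=o(L),\qquad w\sum_i\rho(y_i)(|d_i|-\lambda_id_i)=o(L).
\end{equation}
Let $\varphi$ be as in the theorem, regarded as a function of $(y,z)$. Then $\|\varphi\|$ is bounded, and $g^2$ and $\rho$ are bounded below on its support. Two integrations by parts and the first relation in \eqref{conv} give
\[
\int\varphi\curl\jv\,\dd\omega=\beta\int\varphi\,v'\,\dd\omega+o(L).
\]
By \eqref{jac} the left side equals $w\sum\lambda_id_i\varphi(\zeta_i)+O(1)$. Since $\lambda_id_i$ and $d_i$ both differ from $|d_i|$ by at most $2(|d_i|-\lambda_id_i)$, the second relation in \eqref{conv} allows us to replace $\lambda_id_i$ by $d_i$ or by $|d_i|$.

Finally, divide by $w$ and note that $\beta/w=2\Omega w$. By conformal invariance, $w^{-1}\int\varphi\curl\jv\,\dd\omega$ is the first of the three quantities in the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec:cor}

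We first recall the result of \cite{CD}. Let $\alpha=\Omega_0\sqrt{s+2}$, and let $g_0$ be the positive normalized minimizer of
\[
\int_\R\Big\{\half g'^2+\half\alpha^2t^2g^2+\frac1{2\pi}g^4\Big\}\dd t ,
\]
with chemical potential $\mu_0$. The constant $\Omega_{\rm CD}$ is the largest solution of
\[
\Omega_0=\frac4{s+2}\Big(\mu_0-\frac{g_0(0)^2}{2\pi}\Big).
\]
Theorem 2.1 of \cite{CD} states that for fixed $\Omega_0>\Omega_{\rm CD}$ and small $\eps$ no minimizer vanishes in the bulk annulus $\{g_0((x-1)/\eps^2)\ge|\log\eps|^{-\mathsf a}\}$. Here $\mathsf a>0$ is arbitrary.

The maximum principle gives $g_0^2\le\pi\mu_0$. Hence $(s+2)\Omega_{\rm CD}$ lies between $2\mu_0$ and $4\mu_0$. The number $\mu_0$ lies between the minimal energy and twice that energy. Dropping the kinetic term for a lower bound, and using a Gaussian for an upper bound, we get
\[
c\alpha^{2/3}\le\mu_0\le C(\alpha^{2/3}+\alpha).
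\]
It follows that $cs^{-2}\le\Omega_{\rm CD}\le Cs^{-2}$ for large $s$. In particular the case $\Omega_0>1/s$ is covered by \cite{CD}.

Let $\Omega_0\le1/s$. As $\eps\to0$ with $s$ and $\Omega_0$ fixed, we have $T\to0$, $\eps^4\Oc\to\Omega_s$ and
\[
\Lambda^6\to\frac{12}{\pi^4\Omega_0^2s}\ge cs .
\]
For large $s$, Theorem \ref{thm:1} therefore gives both statements for the annulus $\cA$.

It remains to extend the absence of zeros to the annulus of \cite{CD}. Constants may now depend on $s$, $\Omega_0$ and $\mathsf a$. The width $w$ is comparable to $\eps^2$, and $g_0$ has Gaussian decay. So that annulus lies in the set
\[
|y|\le Y=C(\log|\log\eps|)^{1/2}.
\]
On $|y|\le2Y$ we have $\widetilde W+B^2\le CY^2$. Interior estimates for \eqref{GPeq} and \eqref{ode} give $|\nabla\Upsilon|\le CY$ and $|g'|\le CYg$ on $|y|\le Y+1$. As in Section \ref{sec:proof12}, \eqref{L2} then implies $|\Upsilon|\le C(\eps Y)^{1/2}$ for $|y|\le Y$. On the same set $g\ge e^{-CY^2}\ge|\log\eps|^{-C}$. Hence $|\Psi|^2=g^2+\Upsilon>0$ there. \qed

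\section{Summary}

For steep anharmonic traps the giant vortex transition is governed by the one-parameter family of TF profiles $\rho_T$, whatever the relation between steepness and coupling. We have proved:
\begin{itemize}
\item A two-sided formula $\Oc=\Theta(s\eps\ell)/(\eps^2\ell)$ for the third critical speed, with the crossover from soft to flat behaviour at $s\sim(\eps|\log\eps|)^{-1}$.
\item Above $\Oc$, the absence of zeros in the bulk, the energy up to $o(1)$, and the winding number.
\item Below $\Oc$, the energy gained by the vortices and their distribution in a single band.
\item For large fixed $s$, a critical constant asymptotic to $18\pi^{-2}s^{-2}(\log s)^{-3}$, which disproves the conjectured sharpness of the constant of \cite{CD}.
\end{itemize}
The method needs small vortex cores, so it does not give the critical constant for a moderate exponent such as $s=4$. We make no claim about zeros inside the hole or about the rotational symmetry of minimizers.

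\end{document}
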